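\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Filling knots and irreducible spines in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal asked whether a compact $3$-manifold contains a link in whose complement every spine is $\pi_1$-injective. They gave two definitions of a spine, the second of which puts no bound on the rank. We answer the question for both. Every closed $3$-manifold, orientable or not, contains a hyperbolic knot $K$ such that a graph in its complement is $\pi_1$-injective unless a primitive loop of the graph is null-homotopic in the manifold. For manifolds with boundary we find the exact obstruction. We also show that a closed $3$-manifold $M$ contains a single link which is $k$-filling for all $k$ if and only if $\pi_1(M)$ and $H_1(M)$ have the same rank. In the $3$-torus four geodesics suffice, and the dense chain mail link has this property as well.
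\end{abstract}

\maketitle

\section{Introduction}

A sufficiently tangled knot in a $3$-manifold tends to behave like the core of a Heegaard handlebody. Bing's knots which lie in no ball \cite{Bing} and Myers' disk busting knots \cite{M82} are the classical instances. Freedman and Krushkal \cite{FK} proposed to test this principle on fundamental groups, using the following two notions of a {\em spine} of a compact $3$-manifold $M$.\footnote{We work in the PL category. Ambient $3$-manifolds are connected and need not be orientable. Links and $1$-complexes lie in the interior, and a graph is a finite connected $1$-complex. The rank of a group is the least size of a generating set.}

\begin{enumerate}[leftmargin=.9cm,itemsep=3pt]
\item[(a)] A graph $G\subset M$ such that $\pi_1(G)\to\pi_1(M)$ is onto and the two groups have the same rank.
\item[(b)] A graph $G\subset M$ whose regular neighborhood surjects onto $\pi_1(M)$, but ceases to do so when it is cut along any non-separating disk.
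\end{enumerate}

A link, or a $1$-complex, $L$ is {\em filling} if $F=\pi_1(G)$ injects into $\Gamma=\pi_1(M\sm L)$ for each spine $G$ disjoint from $L$. It is {\em $k$-filling} if $F/F_k\to\Gamma/\Gamma_k$ is injective for each such spine of type (a), where the subscript refers to the lower central series. Question Q4 of \cite{FK}, posed for each of the two definitions, is the following.

\begin{enumerate}[leftmargin=.9cm]
\item[Q.] Does a given compact $3$-manifold contain a filling link?
\end{enumerate}

The main theorem of \cite{FK} provides, for each $k$, a $k$-filling link in the $3$-torus, with a number of components growing linearly in $k$. Later progress has concerned definition (a) and closed orientable manifolds. Filling links were found in rank $2$ by Leininger and Reid \cite[Appendix]{FK}, in rank $3$ by Stagner \cite{Stagner}, and in every rank by Leininger and Wu \cite{LW25}, who recently obtained filling knots \cite{LW26}. They also show that for each $m$ there is a knot, chosen after $m$, which works for all graphs of rank at most $m$ whose image in $\pi_1(M)$ has the same rank as the graph. Their proofs use negative curvature and a theorem of Kapovich and Weidmann \cite{KW03} whose constant depends on the rank.

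Definition (b) involves no bound on the rank. Its spines correspond to the {\em irreducible} generating tuples of $\pi_1(M)$, see Lemma \ref{spine lemma} below and \cite{DW22} for examples. Our first result treats all ranks at once. Recall that an element of a free group is {\em primitive} if it belongs to a basis.

\begin{theorem}\label{closed thm}\sl
Every nonempty link in a closed $3$-manifold $M$ is homotopic to a hyperbolic link $L$ with the following property. If $G$ is a graph in $M\sm L$ and no primitive element of $\pi_1(G)$ is trivial in $\pi_1(M)$, then $\pi_1(G)\to\pi_1(M\sm L)$ is injective.

In particular, each free homotopy class of loops in $M$ contains a hyperbolic knot which is filling for both definitions {\rm (a)} and {\rm (b)}.
\end{theorem}

The hypothesis on $G$ cannot be weakened, and boundary components create exactly one further obstruction. Let $\psi\co F\to\pi_1(M)$ be the homomorphism induced by a graph $G\subset M$. Call $G$ {\em degenerate} if one of the following holds.

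\begin{enumerate}[leftmargin=1.2cm,itemsep=3pt]
\item[(D1)] The kernel of $\psi$ contains a primitive element.
\item[(D2)] There are a free factor $F'$ of $F$, a component $S$ of $\partial M$, and a non-injective homomorphism $F'\to\pi_1(S)$ whose composition with $\pi_1(S)\to\pi_1(M)$ is conjugate to $\psi|_{F'}$.
\end{enumerate}

\begin{theorem}\label{compact thm}\sl
Every compact $3$-manifold $M$ contains a knot $K$ such that each non-degenerate graph in $M\sm K$ is $\pi_1$-injective in $M\sm K$. Conversely, given any $1$-complex $\Lambda\subset M$, each degenerate graph is homotopic in $M$ to a graph in $M\sm\Lambda$ which is not $\pi_1$-injective there.

Consequently, for either definition of a spine, the following are equivalent: $M$ has a filling knot; $M$ has a filling link; $M$ has a filling $1$-complex; no spine of $M$ satisfies {\rm (D2)}.
\end{theorem}

This answers Q in full, and shows that for this problem a knot is as good as any $1$-complex. The answer is not always positive: $T^2\times I$ has no filling link, since a spine of $T^2\times\{1/2\}$ satisfies (D2).

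Free groups are residually nilpotent, so a link which is $k$-filling for all $k$ is filling in the sense (a). The converse is false, see Proposition \ref{no knots}, so the results above say nothing about $k$-filling. The next theorem removes the dependence on $k$ from the main theorem of \cite{FK} and determines the closed manifolds to which it extends.

\begin{theorem}\label{lcs thm}\sl
Let $M$ be a closed $3$-manifold with $\pi_1(M)$ of rank $r\geq 1$. The following are equivalent.
\begin{enumerate}[leftmargin=.9cm]
\item $M$ contains a $2$-filling link.
\item $H_1(M;\Z)$ has rank $r$; that is, $\dim H_1(M;\Z/p)=r$ for some prime $p$.
\item $M$ contains a link which is $k$-filling for all $k$.
\end{enumerate}
If $M$ is orientable and $p$ is as in {\rm (2)}, then every link with $r+1$ components, any $r$ of which form a basis of $H_1(M;\Z/p)$, is $k$-filling for all $k$.
\end{theorem}

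For example, any four disjoint curves in $T^3$ in the classes
$$(1,0,0),\quad (0,1,0),\quad (0,0,1),\quad (1,1,1)$$
form a link which is $k$-filling for all $k$. The same is true of the five component link $L_1$ of \cite[Section 3]{FK}, since it contains curves in the classes $(1,0,0)$, $(0,1,0)$, $(1,0,-1)$, $(0,1,-1)$.

Finally, we settle the case of the ``dense chain mail link'', left open in \cite[Section 4.1]{FK}. This is a link of round circles of radius $1/10$ in $T^3=\R^3/\Z^3$ whose centers and normal vectors form an $\epsilon$-net in $T^3\times S^2$.

\begin{theorem}\label{mail thm}\sl
For all sufficiently small $\epsilon$, every dense chain mail link is $k$-filling for all $k$, and it is filling for both definitions {\rm (a)} and {\rm (b)}.
\end{theorem}

Section \ref{amalgam sec} proves a lemma on maps from free groups to certain amalgams, with no dependence on the rank. In Section \ref{knot sec} we place a tangle in each cell of $M$, as in \cite{M82, LW25}, and observe that the link group is an amalgam of this kind. This gives Theorems \ref{closed thm} and \ref{compact thm}. Section \ref{lcs sec}, which is independent of the amalgam argument, derives Theorem \ref{lcs thm} from a criterion involving cup products. Section \ref{torus sec} concerns the $3$-torus.

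\section{Free groups and amalgams}\label{amalgam sec}

\subsection{Notation and background}
Throughout the paper $F$ is a finitely generated free group. We use two classical theorems on free products \cite[Chapter IV.1]{LS77}.

The {\em Kurosh theorem} states that a subgroup $H$ of a free product is the free product of a free group and of intersections of $H$ with conjugates of the factors. The intersection of $H$ with any given factor is a free factor of $H$.

The {\em Grushko theorem} states that for any surjection $F\to H^1*\dots*H^n$ there is a decomposition $F=F^1*\dots*F^n$ in which $F^j$ maps onto $H^j$.

A closed path in a graph which crosses some edge exactly once represents a primitive element. Indeed, that edge is non-separating, so there is a maximal tree avoiding it, and the resulting word contains one of the generators exactly once.

\begin{lemma}\label{spine lemma}\sl
The spines of type {\rm (b)} are the graphs which surject onto $\pi_1(M)$ and do not satisfy {\rm (D1)}. Each spine of type {\rm (a)} is of type {\rm (b)}.
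\end{lemma}

{\em Proof.} Let $\psi\co F\to\pi_1(M)$ be onto. Nielsen moves are realized by handle slides, so each basis $x_1,\dots,x_n$ of $F$ is dual to a system of disks in the regular neighborhood of the graph. If $\psi(x_n)=1$, cutting along the last disk preserves surjectivity. Conversely, cutting along a non-separating disk leaves the subgroup $\langle x_1,\dots,x_{n-1}\rangle$ for some basis. If this subgroup surjects, then $\psi(x_n)=\psi(w)$ for some $w$ in it, and $x_nw^{-1}$ is a primitive element of the kernel. Finally, (D1) implies that $\pi_1(M)$ has rank less than $n$. \qed

\subsection{The amalgam lemma}
Let $V_0,V_1,\dots,V_m$ be groups, and let $\Gamma$ be obtained by amalgamating $V_0$ with each $V_i$, $i\geq1$, along a common subgroup $A_i$. Thus $\Gamma$ is the fundamental group of a star-shaped tree of groups with center $V_0$.

The next lemma belongs to the Nielsen method for amalgams, developed by Zieschang \cite{Z70} and Weidmann \cite{W02}. We give a direct proof. The feature we exploit is that each $A_i$, taken by itself, is a free factor of $V_0$. Nothing is assumed about the position of the $A_i$ relative to each other.

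\begin{lemma}\label{amalgam lemma}\sl
Suppose that each $A_i$ is a free factor of $V_0$. Let $\phi\co F\to\Gamma$ be a homomorphism such that
\begin{enumerate}[leftmargin=.9cm]
\item[(i)] no primitive element is mapped into a conjugate of any $V_i$, $i\geq 1$;
\item[(ii)] $\phi$ is injective on each free factor which it maps into a conjugate of $V_0$.
\end{enumerate}
Then $\phi$ is injective.
\end{lemma}

{\em Proof.} Consider based graphs $G$ in which each edge has a {\em type} $i\in\{0,\dots,m\}$ and, when oriented, a {\em label} in $V_i$. Reversing the orientation inverts the label. The label of a path is the product in $\Gamma$ of the labels of its edges. We say that $G$ {\em represents} $\phi$ if the resulting homomorphism $\pi_1(G)\to\Gamma$ equals $\phi$ under some isomorphism $\pi_1(G)\cong F$. A subdivided wedge of circles shows that such graphs exist. Choose one with the fewest edges of nonzero type.

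Let $G_0$ consist of all vertices of $G$ and all edges of type $0$. For a vertex $u$, the group $\pi_1(G_0,u)$ is a free factor of $\pi_1(G,u)$. By (ii), the labels embed it in $V_0$.

\smallskip
{\em Step 1. A nontrivial reduced closed path in $G_0$ cannot have its label in $A_i$.}
Let $u$ be the initial vertex of such a path. By the Kurosh theorem, the elements of $\pi_1(G_0,u)$ with label in $A_i$ form a free factor of $\pi_1(G_0,u)$, hence of $\pi_1(G,u)$. Being nontrivial, this factor contains a primitive element, contrary to (i).

\smallskip
For $i\geq1$, define an {\em $i$-block} to be a reduced path
$$b=e_1\,\alpha_1\,e_2\,\alpha_2\cdots\alpha_{n-1}\,e_n,\qquad n\geq 1,$$
where each $e_j$ is an edge of type $i$ and each $\alpha_j$ is a path in $G_0$, possibly trivial, with label in $A_i$. The label of an $i$-block lies in $V_i$.

\smallskip
{\em Step 2. An $i$-block crosses each edge of type $i$ at most once.}
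Otherwise choose $j<l$, with $l-j$ minimal, such that $e_j$ and $e_l$ are the same unoriented edge. If they have the same orientation, then $e_j\alpha_j\cdots\alpha_{l-1}$ is a closed path crossing $e_j$ exactly once. If the orientations are opposite and $l>j+1$, then $\alpha_je_{j+1}\cdots\alpha_{l-1}$ is a closed path crossing $e_{j+1}$ exactly once. In both cases we have a primitive element with label in $V_i$, contrary to (i). If the orientations are opposite and $l=j+1$, then $\alpha_j$ is closed, and it is nontrivial because $b$ is reduced. This contradicts Step 1.

\smallskip
{\em Step 3. The label of an $i$-block $b$ is not in $A_i$.}
Suppose it is. Add to $G$ an edge $e$ of type $0$ with the same endpoints and the same label as $b$, and attach a $2$-cell along $be^{-1}$. The labels define a homomorphism on the fundamental group of this $2$-complex. The complex collapses onto $G$ through $e$. By Step 2 it also collapses through $e_1$, onto a graph $G'$. Then $G'$ represents $\phi$ and has fewer edges of nonzero type than $G$, a contradiction.

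\smallskip
Now let $\gamma$ be a nontrivial reduced closed path at the base point. Group its edges of nonzero type into maximal blocks:
$$\gamma=\beta_0\,b_1\,\beta_1\cdots b_s\,\beta_s,$$
where $b_j$ is an $i_j$-block and $\beta_j$ is a path in $G_0$. If $s=0$, the label of $\gamma$ is nontrivial by (ii). Let $s>0$. By Step 3, the label of $b_j$ lies in $V_{i_j}\sm A_{i_j}$. By maximality of the blocks, the label of $\beta_j$ lies in $V_0\sm A_{i_j}$ whenever $0<j<s$ and $i_j=i_{j+1}$. So these labels form a reduced word in the tree of groups, and their product is nontrivial by the normal form theorem \cite[I.5.2]{Serre}. \qed

\section{Construction of the knots}\label{knot sec}

\subsection{A criterion for filling}
Fix a triangulation of the compact $3$-manifold $M$. For each vertex $v$, let $B_v$ be the closed star of $v$ in the first barycentric subdivision. These balls are the $3$-cells of the dual cell structure on $M$. Its $2$-cells are the disks $B_v\cap B_w$ dual to the edges $vw$, which we call {\em faces}, and the disks $B_v\cap\partial M$ for $v\in\partial M$. If $v\notin\partial M$, then $B_v$ misses $\partial M$.

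\begin{proposition}\label{criterion}\sl
Let $L$ be a link which misses the dual $1$-skeleton and is transverse to the faces. Suppose that $L$ meets every face, and that $\partial B_v\sm L$ is $\pi_1$-injective in $B_v\sm L$ for every $v$. Then each non-degenerate graph in $M\sm L$ is $\pi_1$-injective in $M\sm L$.
\end{proposition}

{\em Proof.} Let $P=\bigcup_v\partial B_v$ be the dual $2$-skeleton. For each face $D$, the punctured disk $D\sm L$ deformation retracts onto a graph containing $\partial D$. So $P\sm L$ deformation retracts onto a connected complex $Z$ which is the union of $\partial M$ and a $1$-complex, and $\partial B_v\sm L$ deformation retracts onto the subcomplex $Z_v=Z\cap\partial B_v$. The group $V_0=\pi_1(Z)$ is the free product of a free group and the fundamental groups of the components of $\partial M$.

We claim that $A_v=\pi_1(Z_v)$ maps isomorphically onto a free factor of $V_0$. Put $Z'_v=Z_v$ if $v\notin\partial M$, and put $Z'_v=Z_v\cup S$ if $v$ lies in a component $S$ of $\partial M$. In the second case $Z_v\cap S$ is a disk, so $\pi_1(Z'_v)=A_v*\pi_1(S)$. In both cases $Z$ is obtained from the disjoint union of $Z'_v$ and the remaining components of $\partial M$ by adding vertices and edges. The claim follows.

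The complement $M\sm L$ is obtained from $P\sm L$ by attaching each $B_v\sm L$ along $\partial B_v\sm L$. By hypothesis, $A_v$ also injects into $V_v=\pi_1(B_v\sm L)$. Therefore $\Gamma=\pi_1(M\sm L)$ is an amalgam of the kind considered in Lemma \ref{amalgam lemma}. Note that each $V_v$ has trivial image in $\pi_1(M)$.

Suppose that a graph in $M\sm L$ induces a non-injective map $\phi\co F\to\Gamma$. Then (i) or (ii) of Lemma \ref{amalgam lemma} fails. If (i) fails, we have (D1). If (ii) fails, then after conjugation $\phi$ maps a free factor $F'$ non-injectively onto a subgroup $H$ of $V_0$. If $H$ is trivial, we have (D1) again.

Otherwise, by the Kurosh theorem $H=H^1*\dots*H^n$, where each $H^j$ is infinite cyclic or is conjugate into the group of a boundary component. By the Grushko theorem $F'=F^1*\dots*F^n$ with $\phi(F^j)=H^j$. One of the maps $F^j\to H^j$ must be non-injective. If $H^j$ is conjugate into a boundary group, this is (D2). If $H^j\cong\Z$, then $F^j$ has rank at least $2$, and the Euclidean algorithm gives a primitive element in the kernel, which is (D1). \qed

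\subsection{Excellent tangles}
Following Myers, a compact connected $3$-manifold other than a ball is {\em excellent} if it is $P^2$-irreducible and $\partial$-irreducible, it contains a two-sided proper incompressible surface, and each connected proper incompressible surface of Euler characteristic zero in it is boundary parallel. By Thurston's hyperbolization theorem, a link in a closed manifold is hyperbolic if its exterior is excellent; see \cite{M93}. We use two results from that paper.

\begin{enumerate}[leftmargin=1.2cm,itemsep=3pt]
\item[(M1)] \cite[Theorem 1.1]{M93} A compact proper $1$-manifold in a $3$-ball which meets the boundary in at least two points is homotopic, rel endpoints, to one with excellent exterior.
\item[(M2)] \cite[Lemma 2.1]{M93} Let $Y'$ be obtained by splitting a compact connected $3$-manifold $Y$ along a compact proper two-sided surface $\Sigma$, and let $\Sigma'\subset\partial Y'$ be the union of the two copies of $\Sigma$. Suppose that each component of $Y'$ is excellent, that $\Sigma'$ and the closure of $\partial Y'\sm\Sigma'$ are incompressible in $Y'$, and that each component of $\Sigma$ has negative Euler characteristic. Then $Y$ is excellent.
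\end{enumerate}

Note that a compact subsurface of the boundary of a $\partial$-irreducible manifold is $\pi_1$-injective, provided that neither it nor the closure of its complement in the boundary has a disk component.

\begin{lemma}\label{existence}\sl
Every nonempty link in $M$ is homotopic to a link $L$ satisfying the hypotheses of Proposition \ref{criterion}. If $M$ is closed, $L$ may be taken to be hyperbolic.
\end{lemma}

{\em Proof.} Put the link in general position and push a finger through each face, so that it meets each face at least twice. Then apply (M1) in each ball $B_v$, and call the result $L$. The exterior of $L\cap B_v$ in $B_v$ is $\partial$-irreducible. Its boundary consists of the punctured sphere coming from $\partial B_v$, together with annuli and possibly tori. Hence the punctured sphere is $\pi_1$-injective, as required.

Let $M$ be closed. Order the balls $B_1,B_2,\dots$ so that each union $M_j=B_1\cup\dots\cup B_j$ is connected. Each $M_j$ is a $3$-manifold, and $M_j\cap B_{j+1}$ is a subsurface of $\partial B_{j+1}$ made of faces. We show by induction that the exterior of $L\cap M_j$ in $M_j$ is excellent.

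Split the exterior in $M_{j+1}$ along the surface $\Sigma$ obtained from $M_j\cap B_{j+1}$ by removing disks around the points of $L$. The two resulting pieces are excellent. Each face is punctured at least twice, so each component of $\Sigma$ is a planar surface with at least three boundary circles. The rest of the boundary of the two pieces is made of punctured faces and of tubes around $L$, so its components have non-positive Euler characteristic. Thus no disk components occur, and (M2) applies. At the last step we find that the exterior of $L$ in $M$ is excellent. \qed

\medskip

{\em Proof of Theorem \ref{closed thm}.} Condition (D2) is vacuous for a closed manifold, so the first statement follows from Proposition \ref{criterion} and Lemma \ref{existence}. The second follows from Lemma \ref{spine lemma}. \qed

\medskip

{\em Proof of Theorem \ref{compact thm}.} The knot $K$ is given by Proposition \ref{criterion} and Lemma \ref{existence}.

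For the converse, let $G$ be degenerate. The map $\pi_1(M\sm\Lambda)\to\pi_1(M)$ is onto by general position. We lift $\psi$ to a non-injective homomorphism $F\to\pi_1(M\sm\Lambda)$. In case (D1), send the primitive element to $1$. In case (D2), map $F'$ through $\pi_1(S)\to\pi_1(M\sm\Lambda)$ and conjugate suitably. In both cases lift $\psi$ arbitrarily on a basis of a complementary free factor. The lift is induced by an embedding of $G$ in $M\sm\Lambda$, homotopic in $M$ to the original one.

By Lemma \ref{spine lemma}, no spine satisfies (D1), and being a spine of either type depends only on $\psi$. So if some spine satisfies (D2), there is no filling $1$-complex, and otherwise $K$ is filling. \qed

\section{Cup products and the lower central series}\label{lcs sec}

In this section homology and cohomology have rational coefficients unless indicated otherwise, and spines are of type (a).

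\subsection{A freeness criterion}
The hypothesis on cup products in the following lemma is the one in the criterion of Labute and Schmidt for mild pro-$p$ groups \cite{L06,S07}. The proof combines Anick's method of non-overlapping leading words \cite{A87} with the Golod--Shafarevich inequality. We include it in the form we need.

\begin{lemma}\label{cup lemma}\sl
Let $X$ be a finite connected $2$-complex and $\Gamma=\pi_1(X)$. Let $\phi\co F\to\Gamma$ induce an injection $H_1(F)\to H_1(X)$. Suppose there is a subspace $A\subset H^1(X)$ such that
$$\phi^*A=0,\qquad A\cup A=0,\qquad A\cup H^1(X)=H^2(X),$$
where $\cup$ between subspaces denotes the span of the products. Then $F/F_k\to\Gamma/\Gamma_k$ is injective for all $k$.
\end{lemma}

{\em Proof.} Let $R=\Q[\Gamma]$, with augmentation ideal $I$. The graded algebra $\bigoplus_n I^n/I^{n+1}$ is generated by $I/I^2\cong H_1(X)$. Put $d=\dim H_1(X)$, $e=\dim H_2(X)$ and $h_n=\dim I^n/I^{n+1}$. Choose a basis $\{a_i\}\cup\{b_j\}$ of $H_1(X)$ such that the $b_j$ span the annihilator of $A$ and include the images of a basis of $F$. The dual classes $a_i^*$ span $A$.

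\smallskip
{\em An upper bound for $h_n$.} Let $\Delta\co H_2(X)\to H_1(X)\otimes H_1(X)$ be dual to the cup product. Represent an integral class $z$ by a map of a closed oriented surface with standard generators $u_i,v_i$. Then
$$\Delta z=\pm\sum_i(u_i\otimes v_i-v_i\otimes u_i).$$
Since $\prod[u_i,v_i]=1$ in $\Gamma$, the image of $\Delta z$ in $I^2/I^3$ is zero.

By hypothesis there is a set $E$ of $e$ pairs $(i,j)$ for which the products $a_i^*\cup b_j^*$ form a basis of $H^2(X)$. Apply $\Delta$ to the dual basis of $H_2(X)$. Since $A\cup A=0$, no terms $a_ia_{i'}$ appear. So for each $(i,j)\in E$ we get a relation in $I^2/I^3$ expressing $a_ib_j$ as a linear combination of words
\begin{equation}\label{rewrite}
a_{i'}b_{j'}\ \text{ with }(i',j')\notin E,\qquad b_{j'}a_{i'},\qquad b_{j'}b_{j''}.
\end{equation}

Call the subwords $a_ib_j$, $(i,j)\in E$, {\em forbidden}, and call a word {\em admissible} if it has no forbidden subword. The {\em pattern} of a word is obtained by erasing the indices; order the patterns of a given length lexicographically, with $a>b$. Replacing a forbidden subword by a word in \eqref{rewrite} either lowers the pattern, or preserves the pattern and lowers the number of forbidden subwords. Hence the admissible words of length $n$ span $I^n/I^{n+1}$, and $h_n$ is at most their number $w_n$.

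Forbidden subwords cannot overlap, so $w_0=1$, $w_1=d$ and $w_n=dw_{n-1}-ew_{n-2}$ for $n\geq2$. Summing, we obtain for $n\geq 1$
\begin{equation}\label{count}
w_n=1+(d-1)\sum_{j<n}w_j-e\sum_{j<n-1}w_j.
\end{equation}

{\em A lower bound for $h_n$.} For $n\geq1$, consider the homology of $X$ with local coefficients in $R/I^n$, a module of dimension $\sum_{j<n}h_j$. Here $H_0=\Q$ and
$$H_1={\rm Tor}_1^R(R/I^n,\Q)=I^n/I^{n+1}.$$
As $X$ is $2$-dimensional, $H_2$ contains $H_2(X;I^{n-1}/I^n)$, which has dimension $eh_{n-1}$. Computing the Euler characteristic gives
$$(1-d+e)\sum_{j<n}h_j\ \geq\ 1-h_n+eh_{n-1},$$
that is,
\begin{equation}\label{GS}
h_n\geq 1+(d-1)\sum_{j<n}h_j-e\sum_{j<n-1}h_j.
\end{equation}

If $h_j=w_j$ for all $j<n$, then \eqref{count} and \eqref{GS} give $h_n\geq w_n$. By induction $h_n=w_n$ for all $n$, so the admissible words are linearly independent. In particular, so are all the words in the $b_j$.

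Let $g\in F_n\sm F_{n+1}$. By Magnus' theorem \cite[Chapter 5]{MKS}, the Magnus expansion of $g-1$ begins with a nonzero homogeneous polynomial of degree $n$. The class of $\phi(g)-1$ in $I^n/I^{n+1}$ is this polynomial evaluated on distinct elements $b_j$, so it is nonzero. Hence $\phi(g)\notin\Gamma_{n+1}$. \qed

\medskip

The exterior of a nonempty link collapses onto a finite $2$-complex, so the lemma applies to it.

\subsection{Links with $r+1$ components}

\begin{lemma}\label{small links}\sl
Let $M$ be closed and orientable, and suppose that $r=\dim H_1(M;\Z/p)\geq1$ is the rank of $\pi_1(M)$. Let $L=L_0\cup\dots\cup L_r$ be a link, any $r$ of whose components form a basis of $H_1(M;\Z/p)$. Then $L$ is $k$-filling for all $k$.
\end{lemma}

{\em Proof.} Let $X$ be the exterior of $L$, with boundary tori $T_i$, meridians $\mu_i$ and longitudes $\lambda_i$. There is an exact sequence
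$$H_2(M;\Z/p)\to(\Z/p)^{r+1}\to H_1(X;\Z/p)\to H_1(M;\Z/p)\to0.$$
The first map records intersection numbers with the $L_i$, and the second takes the standard basis to the meridians. Up to scale there is one relation $\sum c_i[L_i]=0$ in $H_1(M;\Z/p)$, and all the $c_i$ are nonzero. By Poincar\'e duality, the image of the first map is the hyperplane $\sum c_it_i=0$. It follows that $\dim H_1(X;\Z/p)=r+1$, and that modulo $p$ each $\mu_i$ is a nonzero multiple of $\mu_0\neq0$.

On the other hand, the first Betti number of $X$ is at least the number $r+1$ of its boundary tori. So it equals $r+1$, and $H_1(X;\Z)$ has no $p$-torsion. Since $\chi(X)=0$, we have $\dim H^2(X)=r$.

Let $x_1,\dots,x_r$ be a basis of the fundamental group of a spine in $M\sm L$. These elements form a basis of $H_1(M;\Z/p)$. Therefore $x_1,\dots,x_r,\mu_0$ is a basis of $H_1(X;\Z/p)$, and hence of the free module $H_1(X;\Z_{(p)})$, where $\Z_{(p)}$ is the localization at $p$. Let $\xi_1,\dots,\xi_r,\alpha$ be the dual basis of $H^1(X;\Z_{(p)})$. Then $\alpha(\mu_i)$ is a unit and $\xi_j(\mu_i)\equiv0$ modulo $p$, so
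$$\pm\langle\alpha\cup\xi_j,[T_i]\rangle=\alpha(\mu_i)\xi_j(\lambda_i)-\alpha(\lambda_i)\xi_j(\mu_i)\equiv\alpha(\mu_i)\,\xi_j(\lambda_i)\pmod p.$$
Modulo $p$ the $\xi_j$ descend to a basis of $H^1(M;\Z/p)$, and $L_1,\dots,L_r$ is a basis of $H_1(M;\Z/p)$. So this $r\times r$ matrix, $1\leq i,j\leq r$, is invertible modulo $p$. Hence the classes $\alpha\cup\xi_j$ are linearly independent over $\Q$, and they span $H^2(X)$.

The class $\alpha$ vanishes on the $x_j$, and $\alpha\cup\alpha=0$ over $\Q$. Now apply Lemma \ref{cup lemma} with $A=\Q\alpha$. \qed

\subsection{Clasped links}
A second construction covers non-orientable manifolds, and it will also apply to chain mail. Let $N$ be a link in a closed $3$-manifold $M$. Suppose that some of its components bound pairwise disjoint embedded disks $D$, whose interiors are transverse to $N$. Write $U$ for the union of $N$ and these disks. We say that $N$, with this family of disks, is {\em clasped} if:

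\begin{enumerate}[leftmargin=1.2cm,itemsep=3pt]
\item[(C1)] for each disk $D$, the meridians of $N$ at the points of $N\cap{\rm int}\,D$ are linearly independent in $H_1(M\sm N)$;
\item[(C2)] $U$ is connected and $\pi_1(U)\to\pi_1(M)$ is onto.
\end{enumerate}

Co-orient each disk $D$, and let $\delta_D\in H^1(M\sm N)$ be the class given by intersection with $D$.

\begin{lemma}\label{clasp cup}\sl
Let $X$ be the exterior of a clasped link $N$. Then all the products $\delta_D\cup\delta_{D'}$ vanish, and the subspaces $\delta_D\cup H^1(X)$ span $H^2(X)$.
\end{lemma}

{\em Proof.} The first statement holds because the disks are disjoint and the cup product is anticommutative. For the second, duality and excision give $H^2(X)\cong H_1(M,N;\Q^w)$, where $\Q^w$ is the orientation local system. Under this isomorphism, $\delta_D\cup\xi$ corresponds up to sign to the image of $\xi$ under
$$H^1(X)\to H^1(D\cap X)\cong H_1(D,D\cap N)\to H_1(M,N;\Q^w).$$
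The first arrow is onto by (C1), since the meridians in (C1) form a basis of $H_1(D\cap X)$. So the subspaces $\delta_D\cup H^1(X)$ span the image of
$$\bigoplus_DH_1(D,D\cap N)\cong H_1(U,N;\Q^w).$$
By (C2) we have $H_1(M,U;\Q^w)=0$, so this image is all of $H_1(M,N;\Q^w)$. \qed

\medskip

The classes $\delta_D$ need not vanish on a given spine. We correct this by using several copies of the link.

\begin{lemma}\label{copies}\sl
Let $N^0,\dots,N^r$ be clasped links in $M$ whose sets $U^0,\dots,U^r$ are pairwise disjoint. Let $L$ be the union of the links, and $\Gamma=\pi_1(M\sm L)$. Suppose that $F$ has rank $r$ and that $\phi\co F\to\Gamma$ induces an injection $H_1(F)\to H_1(M\sm N^j)$ for each $j$. Then $F/F_k\to\Gamma/\Gamma_k$ is injective for all $k$.
\end{lemma}

{\em Proof.} Let $W_j\subset H^1(F)$ be the span of the classes $\phi^*\delta_D$, where $D$ runs over the disks of $N^j$. Since $\dim H^1(F)=r$, one of these $r+1$ subspaces is contained in the sum of the others. We may assume it is $W_0$.

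Let $L'\subset L$ be the union of $N^0$ and the boundaries of all the disks of $N^1,\dots,N^r$. These additional circles bound disjoint disks in $M\sm N^0$. So
$$\pi_1(M\sm L')\cong\pi_1(X'),\qquad X'=X\vee S^1\vee\dots\vee S^1,$$
where $X$ is a $2$-complex onto which the exterior of $N^0$ collapses, and there is one circle for each additional disk. The classes $\delta$ of the additional disks are dual to these circles. Their cup products with all of $H^1(X')$ vanish, and $H^2(X')=H^2(X)$.

For each disk $D$ of $N^0$, choose a linear combination $\delta'_D$ of the classes of the additional disks with $\phi^*\delta'_D=\phi^*\delta_D$. Let $A\subset H^1(X')$ be spanned by the differences $\delta_D-\delta'_D$. Then $A$ vanishes on $F$. By Lemma \ref{clasp cup}, $A\cup A=0$ and $A\cup H^1(X')=H^2(X')$. Lemma \ref{cup lemma} shows that the composition $F\to\Gamma\to\pi_1(X')$ is injective on all lower central quotients. Hence so is $\phi$. \qed

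\begin{lemma}\label{clasp exists}\sl
Every closed $3$-manifold contains a clasped link $N$ such that $H_1(M\sm N;\Z)$ is torsion-free.
\end{lemma}

{\em Proof.} Each class in $H^2(M;\Z)$ is dual to a link with oriented normal bundle, namely the zero set of a generic section of a complex line bundle. So there is a nonempty link $J$ whose components have solid torus neighborhoods and whose dual classes generate $H^2(M;\Z)$. Let $J'$ be a parallel copy of $J$, so that $J$ and $J'$ cobound disjoint two-sided annuli. Let $O$ be the boundary of a small disk away from these annuli.

Choose finitely many disjoint arcs, each running from $O$ to $J\cup J'$ and otherwise missing $O\cup J\cup J'$, so that the union of the arcs with $O\cup J\cup J'$ is connected and carries $\pi_1(M)$. Enlarge each arc to a thin disk $D$ which meets $O\cup J\cup J'$ transversally, and only at the two ends of the arc. Let $N$ be the union of $O$, $J$, $J'$ and the circles $\partial D$.

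Condition (C2) holds by construction. Intersection numbers with the annuli and with the small disk show that the meridian of $O$ and the meridian of any component of $J\cup J'$ are linearly independent. This gives (C1).

Consider the exact sequence with integer coefficients
$$H^2(M,M\sm N)\to H^2(M)\to H^2(M\sm N)\to H^3(M,M\sm N).$$
The first map is onto by the choice of $J$. The last group is free abelian by the Thom isomorphism, since all components of $N$ have solid torus neighborhoods. So $H^2(M\sm N;\Z)$ is torsion-free, and therefore $H_1(M\sm N;\Z)$ is too. \qed

\medskip

{\em Proof of Theorem \ref{lcs thm}.} Clearly (3) implies (1).

Suppose (2) fails, and let $\psi\co F\to\pi_1(M)$ be a surjection with $F$ of rank $r$. By the Smith normal form, the kernel of $\Z^r\to H_1(M;\Z)$ contains a basis vector. So $F$ has a basis $x_1,\dots,x_r$ with $\psi(x_1)$ in the commutator subgroup. For any link $L$, the group $\Gamma=\pi_1(M\sm L)$ surjects onto $\pi_1(M)$, so $\psi$ has a lift $F\to\Gamma$ which takes $x_1$ into $\Gamma_2$. This lift is induced by a spine in $M\sm L$, and $L$ is not $2$-filling. Thus (1) implies (2).

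Suppose (2) holds, and let $N$ be given by Lemma \ref{clasp exists}. The set $U$ collapses onto a graph. By general position, there are $r+1$ pairwise disjoint ambient isotopic copies of $U$. Let $N^0,\dots,N^r$ be the corresponding links and let $L$ be their union. For a spine in $M\sm L$, the map $H_1(F;\Z/p)\to H_1(M;\Z/p)$ is an isomorphism, so $H_1(F;\Z/p)\to H_1(M\sm N^j;\Z/p)$ is injective. As $H_1(M\sm N^j;\Z)$ is free abelian, the map on rational homology is injective as well. Lemma \ref{copies} gives (3).

The last statement of the theorem is Lemma \ref{small links}. \qed

\section{The $3$-torus}\label{torus sec}

{\em Proof of Theorem \ref{mail thm}.} We first build a clasped link out of round circles of radius $1/10$. Let $\Theta\subset T^3$ be the union of the three geodesics
$$\ell_1=\{(t,0,0)\},\qquad\ell_2=\{(0,t,0)\},\qquad\ell_3=\{(1/2,0,t)\}.$$
Center a circle at each of the $16$ points of $\Theta$ with $t=j/6$, $j\in\Z$, parallel to the coordinate plane indicated below.
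$$\begin{array}{c|ccc}
&\ell_1&\ell_2&\ell_3\\ \hline
j\text{ even}&xy&xy&xz\\
j\text{ odd}&xz&yz&yz
\end{array}$$
The choices agree at the two points where the geodesics meet. Color the circle centered at $(a,b,c)/6$ black if $a+b+c$ is even, and white otherwise.

Consecutive circles along a geodesic have opposite colors and lie in perpendicular planes through the geodesic. Each meets the plane of the other in two points, at distances $1/15$ and $4/15$ from the center of the other. So each crosses the flat disk bounded by the other exactly once. Any other two centers are at distance at least $\sqrt2/6>1/5$, so the corresponding disks are disjoint.

Let $N$ be this link, equipped with the flat disks bounded by the black circles. All components bound disks, so the meridians of distinct components are linearly independent, and (C1) holds. The set $U$ is connected and contains a loop homotopic to each $\ell_i$, so (C2) holds.

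The translates of $\Theta$ by $(0,j/4,j/4)$, $j=0,1,2,3$, are at distance at least $1/4>1/5$ from each other. So the corresponding translates of $U$ are disjoint. For any spine, $H_1(F)\to H_1(T^3)$ is an isomorphism. By Lemma \ref{copies}, the resulting link of $64$ circles is $k$-filling for all $k$.

All the conditions just checked persist under small changes of the centers and normal vectors. So for small $\epsilon$, a dense chain mail link has a sublink which is $k$-filling for all $k$, and therefore has this property itself. In particular it is filling in the sense (a). Finally, a surjection from a free group of rank greater than $3$ onto $\Z^3$ kills a primitive element, so by Lemma \ref{spine lemma} the two definitions of a spine agree for $T^3$. \qed

\medskip

In contrast with Theorem \ref{closed thm}, the links in Theorem \ref{lcs thm} cannot in general be replaced by knots.

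\begin{proposition}\label{no knots}\sl
No knot in $T^3$ is $3$-filling.
\end{proposition}

{\em Proof.} Let $X$ be the exterior of a knot $K$ and $\Gamma=\pi_1(X)$. Choose a basis $\xi,\eta,\theta$ of $H^1(T^3;\Z)$ with $\theta[K]=0$. Then $\theta$ is dual to a closed oriented surface $S\subset X$, and $\theta$ vanishes on $H_1(S)$. With $\Delta$ as in the proof of Lemma \ref{cup lemma}, the bivector $\beta=\Delta[S]$ lies in the exterior square of the kernel of $\theta$ on $H_1(X;\Q)$. This kernel has dimension at most $3$, so $\beta$ is decomposable.

Since $\langle\xi\cup\eta,[S]\rangle=\pm1$, it follows that $\beta=\pm u\wedge v$, where $u=\eta\cap[S]$ and $v=\xi\cap[S]$. These integral classes project to part of a basis of $H_1(T^3;\Z)$. So there is a spine in $X$ with basis $x_1,x_2,x_3$ such that $x_1$ and $x_2$ represent $u$ and $v$. The relation given by $S$ shows that $[x_1,x_2]$ has finite order in $\Gamma_2/\Gamma_3$, while it has infinite order in $F_2/F_3$. \qed

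\subsection{Discussion and questions}

The obstruction (D2) comes from requiring links to avoid the boundary. If properly embedded arcs are allowed, one may puncture the disks $B_v\cap\partial M$ as well. The complex $Z$ in Proposition \ref{criterion} is then a graph, and the same proof gives a filling proper $1$-manifold in every compact $3$-manifold, for both definitions of a spine.

Two questions about the lower central series are left open. First, by Theorem \ref{lcs thm} and Proposition \ref{no knots}, the least number of components of a link in $T^3$ which is $k$-filling for all $k$ is $2$, $3$ or $4$. Which is it? Second, Theorem \ref{lcs thm} is proved only for closed manifolds. For manifolds with boundary, does the existence of a $1$-complex which is $k$-filling for all $k$ imply the existence of such a link, in analogy with Theorem \ref{compact thm}?

\end{document}
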